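\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\su{\subset}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\stb{,\ldots ,}

\title{A superposition theorem of Kolmogorov type with linearly many functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov's formula for a continuous function of $n$ variables applies
functions of one variable $(n+1)(2n+1)$ times. We prove that every continuous
function on $\rr^n$ can be obtained, exactly, by $O(n)$ additions and $O(n)$
applications of continuous functions of one variable, in depth $O(\log n)$.
Both orders of magnitude are best possible. On the cube the representation can
be given the form $\sum_{q=1}^m g(X_q(x))$, where $m=\lceil (2+\ep)n\rceil$ and
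$X_1\stb X_m$ do not depend on the function represented. We also show that
formulas of Kolmogorov's original shape cannot have subquadratic length.
\end{abstract}

\section{Introduction and main results}

Let $I=[0,1]$. Completing his and Arnold's \cite{A} solution of the continuous
version of Hilbert's thirteenth problem, Kolmogorov \cite{Ko} proved that every
$f\in C(I^n)$ can be written as
\begin{equation}\label{e1}
f(x)=\sum_{q=1}^{2n+1} g_q\left(\sum_{p=1}^n \phi_{q,p}(x_p)\right),
\end{equation}
where all functions are continuous and only the $g_q$ depend on $f$. Much later
work has aimed at making \eqref{e1} more economical. Lorentz \cite{Lo} showed
that one outer function is enough, Sprecher \cite{Spr} generated the inner
functions from a single one, and Kahane \cite{Ka} gave a proof by Baire
category. Sternfeld \cite{St2} proved that for $n\ge2$ the number $2n+1$ cannot
be lowered, even if the inner sums are replaced by arbitrary fixed continuous
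functions on $I^n$. Functions on $\rr^n$ were considered by Doss \cite{D}, Feng
and Gartside \cite{FG} and Laczkovich \cite{La}. The last paper represents all
bounded continuous functions with one outer function and any number
$m>(2+\sqrt2)n$ of terms, and asks how far this number can be reduced.

In each of these formulas every variable enters every term, so the number of
operations is at least of order $n^2$. In this paper we determine the order of
magnitude of the number of operations that are really needed.

A \emph{scheme} is a finite sequence of functions which begins with the
coordinates $x_1\stb x_n$, and in which every further member is either the sum
of two earlier members, or is $\phi\circ u$, where $u$ is an earlier member and
$\phi\in C(\rr)$. These further members are the \emph{steps}, and their number
is the \emph{size} of the scheme. Thus every application of a function is
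counted, even if the same function has been applied before. The \emph{depth} is
the length of the longest chain of steps in which each step uses the previous
one. A scheme \emph{computes} its members. Our main result is the following.

\begin{theorem}\label{t1}
For every $\ep>0$ there is a constant $C$ with the following property. Let
$n\ge2$ and $m=\lceil(2+\ep)n\rceil$. Then there are functions
$X_1\stb X_m\in C(I^n)$, all computed by one scheme of size at most $Cn$ and
depth at most $C\log n$, such that every $f\in C(I^n)$ has a representation
\begin{equation}\label{e2}
f(x)=\sum_{q=1}^m g\bigl(X_q(x)\bigr)\qquad(x\in I^n)
\end{equation}
with a suitable $g\in C(\rr)$.
\end{theorem}

The passage to the whole space costs only $O(n)$ more steps.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that for $n\ge 2$ every $f\in C(\rr^n)$,
bounded or not, is computed by a scheme of size at most $Cn$ and depth at most
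$C\log n$.
\end{theorem}

A function that depends on all its variables needs at least $n-1$ additions and
depth at least $\log_2n$. So the size and the depth are optimal up to constant
factors, and by Sternfeld's theorem the coefficient $2+\ep$ cannot be replaced
by a number below $2$. In Hilbert's language, \emph{the number of continuous
functions of two arguments needed to construct an arbitrary continuous function
of $n$ arguments is of exact order $n$.} We know of no earlier subquadratic
bound.

The saving cannot be obtained by leaving terms out of \eqref{e1}, even if all
functions are adapted to $f$.

\begin{theorem}\label{t3}
Let $n\ge2$ and $f(x)=\sum_{i\ne j}x_ix_j^{i+1}$. Suppose that
$$f(x)=\sum_{q=1}^m g_q\Bigl(\sum_{p\in S_q}\phi_{q,p}(x_p)\Bigr)\qquad(x\in I^n),$$
where $S_q\su\{1\stb n\}$, the $\phi_{q,p}$ are continuous and the $g_q$ are
arbitrary. Then $\sum_q|S_q|\ge n(n-1)$.
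\end{theorem}

The question of linear size has also been raised for approximation by neural
networks. Shen, Yang and Zhang \cite[Theorem 6]{SYZ} found a continuous
activation function for which the networks of one fixed size are dense in
$C[a,b]$. Through \eqref{e1} they obtained networks with $O(n^2)$ neurons that
are dense in $C(I^n)$. Maiti, Michelle and Yang \cite{MMY} reduced the number of
distinct parameters to $O(n)$ by evaluating the same subnetworks repeatedly, and
Cheng, Wang and Wang \cite{CWW} need only $n+1$ neurons, with a discontinuous
activation. Substituting the one-variable networks of \cite{SYZ} into
Theorem \ref{t1} gives a fixed acyclic architecture, with continuous activation,
$O(n)$ neurons and $O(n)$ connections, whose networks are dense in $C(I^n)$.

Our constants are enormous, and the functions are produced by a category
argument. We have not decided whether linear size is compatible with exactly
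$m=2n+1$ terms.

The proof runs as follows. By a duality argument, which goes back to Sternfeld
\cite{St1}, it is enough that for every probability measure the functions $X_q$
be injective, on average, on more than half of the mass. We construct such
functions recursively. The point $x$ is compressed to a vector $Y(x)$ with at
most $0.03n$ coordinates, each depending on boundedly many $x_p$, and the
construction is applied to $Y(x)$. Of course $Y$ is far from injective. The main
new point, Lemma \ref{main}, is that for a generic $Y$ the missing information
is contained in a \emph{bounded} number of the original coordinates, whatever the
measure is. The shape of the recursion is borrowed from Spielman's codes
\cite{Spi}. Lemma \ref{vote} adapts the majority voting of von Neumann \cite{vN}
and Pippenger \cite{Pp}, and the matrix in Lemma \ref{graphs} is a sparse parity
check in the sense of Gallager \cite{G}, built on a concentrator as in Pinsker
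\cite{Pi}. Kolmogorov's theorem itself is used, but only for a bounded number of
variables.

Sections 2--4 contain the lemmas, Section 5 the proof of Theorem \ref{t1}, and
Section 6 the proofs of Theorems \ref{t2} and \ref{t3}.

\section{Preliminaries}

We write $[n]=\{1\stb n\}$ and $x_S=(x_p)_{p\in S}$. Distances are taken in the
maximum norm, and $\prec$ is the lexicographic order. All sets and maps are
Borel. The letters $\rho$ and $\sigma$ denote probability measures on cubes, and
$W_*\rho$ is the image of $\rho$ under $W$.

Let $W$ map a cube into a Euclidean space. We denote by $\rho^W_x$ the
conditional measure of $\rho$ given that $W$ takes the value $W(x)$; see
\cite[Chapter 6]{Kal}. It depends only on $W(x)$, and for almost every $x$ it is
carried by the fibre $\{z\colon W(z)=W(x)\}$. The function
$x\mapsto\rho^W_x(\{z\colon (x,z)\in E\})$ is Borel for every Borel set $E$. If
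$B$ is the preimage of a set under $W$, then
$\rho(A\cap B)=\int_B\rho_x^W(A)\,d\rho(x)$. We need two standard facts.

\begin{enumerate}[{\rm(C1)}]
\item If $A\su B$ and $B$ is a preimage under $W$, then
$$\rho(\{x\in A\colon\rho^W_x(A)<t\})\le t\rho(B)\qquad(t>0).$$
(Apply the last formula to $\{x\in B\colon \rho_x^W(A)<t\}$.) In particular,
$\rho^W_x(A)>0$ for almost every $x\in A$.
\item Conditioning can be done in stages. If $W$ is a function of $V$, then for
almost every $y$ the measures $\rho^V_x$ are also the conditional measures of
$\rho^W_y$ given $V$. In particular, for almost every $x$ which is an atom of
$\rho_x^W$, the measure $\rho^V_x$ is the normalized restriction of $\rho^W_x$
to $\{z\colon V(z)=V(x)\}$.
\end{enumerate}

The \emph{loss} of $W$ with respect to $\rho$ is
$$\ell(W,\rho)=\inf\{1-\rho(G)\colon W\text{ is injective on }G\}.$$
The \emph{loss of a family} of maps $W_1\stb W_M$, defined on the same cube, is
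$$\sup_\rho\ \frac1M\sum_{q=1}^M\ell(W_q,\rho).$$

\begin{lemma}\label{loss}
\begin{enumerate}[{\rm(a)}]
\item $\ell(W,\rho)\le\int\bigl(1-\rho^W_x(\{x\})\bigr)\,d\rho(x)$.
\item Suppose that $\de_i\to0$, and that any two points of $A_i$ with the same
image under $W$ are at distance at most $\de_i$. Then
$\ell(W,\rho)\le\liminf_i\,(1-\rho(A_i))$.
\item $\ell(V\circ U,\rho)\le\ell(U,\rho)+\ell(V,U_*\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho_x=\rho_x^W$. Let $a_k(x)$ be the largest $\rho_x$-measure of a
closed cube of side $2^{1-k}$ whose vertices have coordinates in $2^{-k}\zz$.
By compactness, $a_k(x)$ tends to $a(x)=\max_z\rho_x(\{z\})$, so $a$ is Borel.
The set $A=\{x\colon\rho_x(\{x\})=a(x)>0\}$ is finite on every fibre. Put
$$G=\{x\in A\colon\rho_x(\{z\in A\colon z\prec x\})=0\}.$$
Then $G$ has at most one point in each fibre. If $\rho_x$ is carried by its
fibre and $a(x)>0$, then $G$ contains the first of the largest atoms of
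$\rho_x$. Hence $\rho(G)=\int a\,d\rho$, and $\ell(W,\rho)\le1-\int a\,d\rho$.

Now (a) follows from $\rho_x(\{x\})\le a(x)$. If $\de_i\le2^{-k}$, then the part
of $A_i$ in any fibre lies in one of the cubes above. Thus
$\rho(A_i)\le\int a_k\,d\rho$ for all large $i$, and (b) follows by letting
$k\to\infty$. For (c), note that if $U$ is injective on $G$ and $V$ on $G'$,
then $V\circ U$ is injective on $G\cap U^{-1}(G')$.
\end{proof}

\begin{lemma}\label{dual}
If the family of continuous functions $X_1\stb X_m\colon I^n\to I$ has loss
$c<1/2$, then every $f\in C(I^n)$ equals $\sum_q g_q\circ X_q$ for suitable
$g_q\in C(I)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a signed measure of total variation $1$, and put $\rho=|\mu|$. If
$X_q$ is injective on a compact set $G$, then it preserves the total variation
of $\mu|_G$, and so $\|(X_q)_*\mu\|\ge\rho(G)-(1-\rho(G))$. By inner regularity
we get $\|(X_q)_*\mu\|\ge1-2\ell(X_q,\rho)$. Therefore
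$\sum_q\|(X_q)_*\mu\|\ge(1-2c)m$. This says that the adjoint of the operator
$(g_q)\mapsto\sum_qg_q\circ X_q$ from $C(I)^m$ to $C(I^n)$ is bounded below.
Hence the operator is surjective.
\end{proof}

\section{Four lemmas}

We first describe generic functions of a few variables. Let $S_1\stb S_M$ be
nonempty subsets of $[N]$, and let ${\cal U}=\prod_{q=1}^MC(I^{S_q},I)$ with the
uniform metric. Let $\La\su I^N$ be compact, let $1\le k\le N$, and suppose that
the projection of $\La$ to any $k+1$ coordinates has Lebesgue measure zero.
Unless something else is said we take $\La=I^N$ and $k=N$, in which case this
condition and (P3) below are void.

A \emph{$\de$-pattern} for $u=(u_1\stb u_M)\in{\cal U}$ consists, for every $q$,
of a finite cover of $I^{S_q}$ by sets of diameter less than $\de$. Each of these
sets is either a \emph{plateau} or a \emph{wall} of index $q$, and we require the
following.
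\begin{enumerate}[{\rm(P1)}]
\item The plateaus of index $q$ are compact, and their images under $u_q$ are
pairwise disjoint.
\item Every wall of index $q$ has a \emph{direction} $p\in S_q$ and a
\emph{collar}, which is an interval containing the $p$th coordinates of all its
points. Different walls of the same direction have disjoint collars, whatever
their indices are.
\item For every $z\in\La$ there are at most $k$ values of $p$ such that $z_p$
lies in a collar of direction $p$.
\end{enumerate}
We call $u$ \emph{regular} if it has a $\de$-pattern for every $\de>0$.

\begin{lemma}\label{generic}
The regular elements form a comeager subset of $\cal U$.
\end{lemma}

\begin{proof}
Fix $\de>0$. Only (P1) involves $u$, and it is an open condition. So it is
enough to show that the elements having a $\de$-pattern are dense.

Let $u\in\cal U$ and $\xi>0$. Cover each $I^{S_q}$ by finitely many open boxes
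of $\rr^{S_q}$, of diameter less than $\de/2$, on which $u_q$ oscillates by less
than $\xi$. This can be done so that these properties survive small changes of
the endpoints of the sides of the boxes. Choose all endpoints independently and
uniformly from small intervals. Almost surely they are distinct. Also, by the
assumption on $\La$, almost surely no $z\in\La$ has $k+1$ coordinates $z_p$ each
of which is an endpoint of the $p$th side of a box. Fix such a choice.

If $B$ is a box belonging to $q$, and $c$ is an endpoint of its $p$th side, we
let
$$\{z\in I^{S_q}\colon{\rm dist}(z,B)<\eta,\ |z_p-c|<\eta\}$$
be a wall of index $q$, with direction $p$ and collar $(c-\eta,c+\eta)$. If
$\eta$ is small, then the walls have diameter less than $\de$ and (P2) holds. So
does (P3), by the compactness of $\La$.

Let $B_1,B_2,\ldots$ be the boxes belonging to $q$, and let $Q$ be the set of
points of $I^{S_q}$ that lie in no wall of index $q$. Then $Q$ is compact and
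misses the boundaries of the $B_i$. Therefore the sets
$P_i=(Q\cap B_i)\setminus\bigcup_{j<i}B_j$ are disjoint, compact, and cover $Q$.
The nonempty ones will be the plateaus. Choose distinct numbers $c_i\in I$ with
$|c_i-u_q|<2\xi$ on $P_i$. By Tietze's theorem there is a function in
$C(I^{S_q},I)$ which is within $2\xi$ of $u_q$ and equals $c_i$ on $P_i$ for
every $i$. These functions satisfy (P1).
\end{proof}

\begin{lemma}\label{merge}
Let $u$ be regular, let $\sigma$ be carried by $\La$, and let $\sigma_q$ be its
projection to $I^{S_q}$. Then $\sum_{q=1}^M\ell(u_q,\sigma_q)\le k$.
\end{lemma}

\begin{proof}
Take a $\de$-pattern, and let $A_q$ be the union of the plateaus of index $q$.
If $z\in\La$ and $z_{S_q}\notin A_q$, then $z_{S_q}$ lies in a wall of index
$q$. By (P2), different indices $q$ give different directions in this way, and
by (P3) at most $k$ directions occur. Hence $\sum_q(1-\sigma_q(A_q))\le k$. By
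(P1), two points of $A_q$ with the same image under $u_q$ are within $\de$ of
each other. Let $\de\to0$ and apply Lemma \ref{loss}(b).
\end{proof}

The next lemma reduces the loss of a family by grouping its members.

\begin{lemma}\label{vote}
Let $0<\gamma<1$, and let $L,M$ be positive integers with $L\le16M$. There are
nonempty sets $S_1\stb S_M\su[L]$, of size at most $d=\lceil100/\gamma\rceil$,
with the following property. If a family of functions $Z_1\stb Z_L$ has loss at
most $1/8$, then the family of maps $Z_{S_q}=(Z_i)_{i\in S_q}$ $(q\in[M])$ has
loss at most $\gamma$.
\end{lemma}

\begin{proof}
Choose $M$ sequences in $[L]^d$ uniformly and independently. Let $B\su[L]$ and
$|B|\le L/4$. By Hoeffding's inequality, a given sequence has at least $d/2$
entries in $B$ with probability at most $e^{-d/8}$. Since
$2^L2^Me^{-\gamma Md/8}<1$, there is a choice such that, for every such $B$,
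fewer than $\gamma M$ of the sequences have at least $d/2$ entries in $B$. Let
$S_q$ be the set of entries of the $q$th sequence.

Fix $\rho$. We claim that there are sets $G_1\stb G_L$ such that $Z_i$ is
injective on $G_i$, and almost every point lies outside at most $L/4$ of them.
Let ${\cal C}\su L^2(\rho)^L$ be the closed convex hull of the tuples
$(1_{A_1}\stb 1_{A_L})$, where $Z_i$ is injective on $A_i$. It is weakly compact.
For $\omega\in\cal C$ put $\bar\omega=L^{-1}\sum_i\omega_i$. Suppose that no
$\omega\in\cal C$ satisfies $\bar\omega\ge7/8$ almost everywhere. Separating
$\{\bar\omega\colon\omega\in{\cal C}\}$ from the closed convex set
$\{v\colon v\ge7/8\}$, we obtain a function $w\ge0$ with $\int w\,d\rho=1$ and
$\sup_{\cal C}\int\bar\omega w\,d\rho<7/8$. Then the $Z_i$ have average loss
greater than $1/8$ with respect to $w\rho$, which is impossible.

So we may take $\omega\in\cal C$ with $\bar\omega\ge7/8$ almost everywhere. On a
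set $\Omega$ of full measure, $\omega$ is the pointwise limit of convex
combinations of the tuples above. Consequently $0\le\omega_i\le1$ on $\Omega$,
and $\omega_i(x)+\omega_i(z)\le1$ whenever $x,z\in\Omega$ are distinct and
$Z_i(x)=Z_i(z)$. The sets $G_i=\{x\in\Omega\colon\omega_i(x)>1/2\}$ prove the
claim.

Let $G'_q$ be the set of points $x$ such that $x\in G_i$ for more than $d/2$
entries $i$ of the $q$th sequence. Any two points of $G'_q$ lie in a common $G_i$
with $i\in S_q$, so $Z_{S_q}$ is injective on $G'_q$. Almost every point lies
outside fewer than $\gamma M$ of the sets $G'_q$, and the lemma follows.
\end{proof}

From now on we use the constants
$$t=10^{-5},\qquad\kappa=10^8,\qquad\beta=10^{-9}.$$
For $n\ge200$ we put $r=\lceil n/200\rceil$ and $s=r^2/(20n)$. Note that
$n/200\le r\le n/100$ and $s\le r/20$.

\begin{lemma}\label{graphs}
There is an absolute constant $K$ such that the following objects exist for
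every $n\ge200$.
\begin{enumerate}[{\rm(a)}]
\item A $2r\times n$ matrix $H$, with at most $600$ nonzero entries in each row
and with $H(I^n)\su I^{2r}$, such that if $Hx=Hz$ and $x\ne z$, then $x$ and $z$
differ in more than $s$ coordinates.
\item Nonempty sets $e_1\stb e_r\su[n]$ of size at most $K$, such that
$\bigcup_{j\in J}e_j$ misses at most $s$ elements of $[n]$ whenever
$|J|\ge\beta r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each column of an $r\times n$ array mark three positions, chosen
uniformly and independently. The probability that, for some $1\le k\le s$, the
marks of some $k$ columns lie in $k$ rows is at most
$$\sum_{1\le k\le s}\binom nk\binom rk\Bigl(\frac kr\Bigr)^{3k}\le
\sum_{1\le k\le s}\Bigl(\frac{e^2nk}{r^2}\Bigr)^k\le
\sum_{k\ge1}\Bigl(\frac{e^2}{20}\Bigr)^k<1 .$$
Fix a marking for which this does not happen. Put algebraically independent
numbers from $(0,1/600)$ in the marked positions, and zeros elsewhere. By Hall's
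theorem, any $k\le s$ columns can be matched to distinct rows through marked
positions. The corresponding minor is nonzero, so these columns are linearly
independent. Now split each row into a sum of rows with at most $600$ nonzero
entries. This does not enlarge the kernel, and it needs at most
$r+3n/600\le2r$ rows. Add zero rows if necessary.

(b) Let each $e_j$ consist of $K$ elements of $[n]$, chosen uniformly and
independently, with repetition. If $|J|\ge\beta r$ and $|T|>s$, then
$\bigcup_{j\in J}e_j$ misses $T$ with probability at most $\exp(-K\beta rs/n)$.
There are at most $4^n$ pairs $(J,T)$, and $rs/n\ge n/(20\cdot200^3)$. So any
$K>20\cdot200^3\beta^{-1}\log4$ will do.
\end{proof}

\section{The main lemma}

\begin{lemma}\label{main}
Let $n\ge200$, and let $H$ and $e_1\stb e_r$ be as in Lemma \ref{graphs}. Let
$(h_1\stb h_r)\in\prod_jC(I^{e_j},I)$ be regular, and put
$$Y(x)=\bigl(Hx,\,h_1(x_{e_1})\stb h_r(x_{e_r})\bigr)\in I^{3r}.$$
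Then the family of the $r$ maps $x\mapsto(Y(x),x_{e_j})$ has loss at most $1/64$.
\end{lemma}

\begin{proof}
By Lemma \ref{loss}(a) and (C2) it is enough to prove the following. Let $\rho$
be carried by a single fibre $F$ of $Y$. Let $\rho^{e_j}_x$ be its conditional
measure given $x_{e_j}$, and put $\alpha_j(x)=\rho_x^{e_j}(\{x\})$. Then
\begin{equation}\label{e3}
\int\sum_{j=1}^r(1-\alpha_j)\,d\rho\le\frac r{64}.
\end{equation}
The two parts of Lemma \ref{graphs} together show that
\begin{equation}\label{e4}
\text{if $x,z\in F$ and $x_{e_j}=z_{e_j}$ for at least $\beta r$ indices $j$,
then $x=z$.}
\end{equation}

We give every point an additional coordinate $x_0=0$, and put
$e_j^+=e_j\cup\{0\}$. Let $\rho^p_x$ be the conditional measure given $x_p$; thus
$\rho^0_x=\rho$. For $p\in e_j^+$ we define
$$\theta_{j,p}(x)=\rho^p_x(\{z\colon z_{e_j}=x_{e_j}\}),$$
and call the pair $(j,p)$ \emph{heavy} at $x$ if $\theta_{j,p}(x)\ge t$. A
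\emph{matching} at $x$ is a set $R\su[r]$ together with a map $j\mapsto p(j)$ on
$R$, such that every $(j,p(j))$ is heavy at $x$ and no nonzero value is taken
twice. Let $\nu(x)$ be the largest size of a matching at $x$.

\medskip\noindent
{\it Step 1: matchings are large.} We prove
\begin{equation}\label{e5}
\int(r-\nu)\,d\rho\le t(n+r).
\end{equation}
Define $\theta^\de_{j,p}$ by replacing the condition $z_{e_j}=x_{e_j}$ with
$|z_{e_j}-x_{e_j}|<\de$, and define $\nu_\de$ accordingly. As $\de$ decreases to
$0$, the numbers $\theta^\de_{j,p}(x)$ decrease to $\theta_{j,p}(x)$. Hence
$\nu_\de\to\nu$ pointwise, and it suffices to prove \eqref{e5} for $\nu_\de$.

Take a $\de$-pattern for $(h_1\stb h_r)$. For $x\in F$ put $\pi(x,j)=0$ if
$x_{e_j}$ lies in a plateau of index $j$. Otherwise let $\pi(x,j)$ be the least
direction of a wall of index $j$ containing $x_{e_j}$. By (P2), for a fixed $x$
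the nonzero numbers $\pi(x,j)$ are distinct. Let
$A_{j,p}=\{x\in F\colon\pi(x,j)=p\}$.

If $x,z\in A_{j,p}$ and $x_p=z_p$, then $|x_{e_j}-z_{e_j}|<\de$. Indeed, if
$p=0$, then $x_{e_j}$ and $z_{e_j}$ lie in the same plateau, by (P1) and because
$h_j$ has the same value at both. If $p\ne0$, then they lie in the same wall, by
(P2). It follows that $\theta^\de_{j,p}(x)\ge\rho^p_x(A_{j,p})$ for almost every
$x\in A_{j,p}$.

Let $B_{j,0}=I^n$. For $p\in e_j$ let $B_{j,p}$ be the set of those $x\in I^n$
for which $x_p$ lies in the collar of a wall of index $j$ and direction $p$. Then
$A_{j,p}\su B_{j,p}$, and (C1) gives
$$\rho(\{x\in A_{j,p}\colon\theta^\de_{j,p}(x)<t\})\le t\rho(B_{j,p}).$$
For a fixed $p\ne0$ the sets $B_{j,p}$ are disjoint, so
$\sum_{j,p}\rho(B_{j,p})\le n+r$. Thus the expected number of indices $j$ with
$\theta^\de_{j,\pi(x,j)}(x)<t$ is at most $t(n+r)$. The remaining indices, with
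the map $j\mapsto\pi(x,j)$, form a matching of the kind counted by $\nu_\de(x)$.
This proves \eqref{e5}.

\medskip\noindent
{\it Step 2: an expanding part of the matching.} Let
$E=\{x\in F\colon\nu(x)\ge r/2\}$. For $x\in E$ choose a matching $(R,p(\cdot))$
of size $\nu(x)$. For $J\su R$ put
$$\Ga(J)=\Bigl\{i\in R\colon p(i)\in\bigcup_{j\in J}e_j^+\Bigr\}.$$
Then $J\su\Ga(J)$ and $\Ga(J\cup J')=\Ga(J)\cup\Ga(J')$. Since the nonzero
values $p(i)$ are distinct, Lemma \ref{graphs}(b) gives
$$|\Ga(J)|\ge|R|-s>2\beta\kappa r\qquad\text{if }|J|\ge\beta r.$$
Let $B\su R$ be maximal among the sets satisfying $|B|<\beta r$ and
$|\Ga(B)|\le\kappa|B|$; the empty set is one of these. Put $R_0=R\setminus B$. We
claim that
\begin{equation}\label{e6}
|\Ga(J)\cap R_0|>\kappa|J|\qquad\text{if }J\su R_0\text{ and }0<|J|<\beta r.
\end{equation}
Indeed, $|\Ga(B\cup J)|>\kappa|B\cup J|$. This follows from maximality if
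$|B\cup J|<\beta r$, and otherwise from the previous estimate, as
$|B\cup J|<2\beta r$. Therefore $|\Ga(J)\setminus\Ga(B)|>\kappa|J|$, and
$B\su\Ga(B)$ gives \eqref{e6}.

We make the choice of $R$, $p(\cdot)$ and $R_0$ depend only on the set of pairs
that are heavy at $x$. Then they are Borel functions of $x$.

\medskip\noindent
{\it Step 3: atoms.} We show that almost every $x\in E$ is an atom of
$\rho_x^{p(j)}$ for every $j\in R_0$. By the \emph{type} of $x$ we mean the set of
pairs heavy at $x$, together with the integers
$$\Bigl\lfloor t^{-1}\rho_x^{p(j)}(\{z\colon z_{e_j}\prec x_{e_j}\})\Bigr\rfloor
\qquad(j\in R).$$
There are finitely many types. If $x$ and $z$ have the same type, then
\begin{equation}\label{e7}
x_{p(j)}=z_{p(j)}\quad\text{implies}\quad x_{e_j}=z_{e_j}\qquad(j\in R).
\end{equation}
For in this case $\rho_x^{p(j)}=\rho_z^{p(j)}$. If we had, say,
$x_{e_j}\prec z_{e_j}$, then, as $(j,p(j))$ is heavy at $x$, the $j$th integer
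would be larger for $z$ than for $x$.

Now let $x$ and $z$ have the same type, and let $x_{p(j)}=z_{p(j)}$ for some
$j\in R_0$. By \eqref{e7}, the set $J=\{i\in R_0\colon x_{e_i}=z_{e_i}\}$ contains
$j$ and satisfies $\Ga(J)\cap R_0\su J$. Then \eqref{e6} forces $|J|\ge\beta r$,
and $x=z$ by \eqref{e4}. So the coordinate $p(j)$ is injective on the set $A$ of
points of the given type. By (C1) we have $\rho^{p(j)}_x(A)>0$ for almost every
$x\in A$, and this mass must sit at $x$.

\medskip\noindent
{\it Step 4: the atoms are large.} Discarding a null set, fix $x\in E$ such that
the conclusions of Step 3 and (C2) hold at $x$, and the conditional measures at
$x$ are carried by $F$. For $j\in R_0$ define the finite measures
$$\la_j=\frac{\rho_x^{p(j)}}{\rho_x^{p(j)}(\{x\})},\qquad
\mu_j=\frac{\rho_x^{e_j}}{\alpha_j(x)} .$$
Here $\alpha_j(x)>0$ by (C2), and both measures give mass $1$ to $x$. Let
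$C_j=\{z\in F\setminus\{x\}\colon z_{e_j}=x_{e_j}\}$ and $m_j=\mu_j(C_j)$, so that
$\alpha_j(x)=1/(1+m_j)$. If $i,j\in R_0$ and $i\in\Ga(\{j\})$, then $x_{p(i)}$ is
a function of $x_{e_j}$. By (C2) and our normalization,
\begin{equation}\label{e8}
\mu_j\text{ is the restriction of }\la_i\text{ to }C_j\cup\{x\}.
\end{equation}
Taking $i=j$ and using that $(j,p(j))$ is heavy, we get
\begin{equation}\label{e9}
\|\la_j\|\le(1+m_j)/t .
\end{equation}

For $z\in F\setminus\{x\}$ the set $J(z)=\{j\in R_0\colon z\in C_j\}$ has fewer
than $\beta r$ elements, by \eqref{e4}. So \eqref{e6} and Hall's theorem provide
pairwise disjoint sets
$$D_j(z)\su\Ga(\{j\})\cap R_0\qquad(j\in J(z))$$
of $\kappa$ elements each. We choose them to depend only on $J(z)$. Put
$C_{j,i}=\{z\in C_j\colon i\in D_j(z)\}$. Every point of $C_j$ lies in exactly
$\kappa$ of the sets $C_{j,i}$, while for a fixed $i$ the sets $C_{j,i}$ are
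disjoint. Therefore, with all indices running through $R_0$, \eqref{e8} and
\eqref{e9} give
$$\kappa\sum_jm_j=\sum_{i,j}\mu_j(C_{j,i})=\sum_{i,j}\la_i(C_{j,i})
\le\sum_i\|\la_i\|\le\frac1t\Bigl(r+\sum_im_i\Bigr).$$
Since the $m_j$ are finite and $\kappa t=1000$, we obtain
$$\sum_{j\in R_0}(1-\alpha_j(x))\le\sum_{j\in R_0}m_j\le\frac r{999}.$$

At most $r-\nu(x)+\beta r$ indices lie outside $R_0$. If $x\in F\setminus E$,
then $r<2(r-\nu(x))$. So for almost every $x\in F$ we have
$$\sum_{j=1}^r(1-\alpha_j(x))\le2(r-\nu(x))+\beta r+\frac r{999}.$$
By \eqref{e5} and $n+r\le201r$, the integral of the right hand side is at most
$(402t+\beta+1/999)r<r/64$. This proves \eqref{e3}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By a \emph{plan} on $I^n$ we mean a finite sequence of \emph{gates}, each of which
takes some of the coordinates and some of the values of earlier gates as its
arguments. A gate with $k$ arguments is either a fixed linear form mapping $I^k$
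into $I$, or is \emph{free}, that is, an unspecified element of $C(I^k,I)$. The
choices of all free gates form a complete metric space, a finite product of
spaces $C(I^k,I)$. Depth is defined as for schemes.

\begin{lemma}\label{rec}
There is an absolute constant $K_1$ such that for every $n\ge1$ there is a plan on
$I^n$ with the following properties. It has at most $35n$ gates, each with at most
$K_1$ arguments, and depth at most $1+2\log_2n$. Among its gates there are $32n$,
denoted by $W_1\stb W_{32n}$, which for a comeager set of choices of the free
gates form a family of functions on $I^n$ of loss at most $1/8$.
\end{lemma}

\begin{proof}
Put $K_1=K+3200$ and $M=32n$. If $n<200$, we let $W_1\stb W_M$ be free gates
having all coordinates as arguments. By Lemmas \ref{generic} and \ref{merge}, a
comeager set of choices gives loss at most $n/M=1/32$.

Let $n\ge200$, and suppose the lemma is true for smaller values. We begin with the
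$3r$ gates that form the map $Y$ of Lemma \ref{main}, the $h_j$ being free. As
$3r\le0.03n$, we may apply to $Y(x)$ the plan belonging to $3r$. Denote its
distinguished gates by $Z_1\stb Z_L$, where $L=96r$; these are functions on
$I^{3r}$. Let $S_1\stb S_M\su[L]$ be given by Lemma \ref{vote} with $\gamma=1/32$,
so that $|S_q|\le3200$. Choose $j(q)\in[r]$ for $q\in[M]$ in such a way that no
value is taken more than $2M/r$ times. Finally, add the free gates
$$W_q(x)=u_q\bigl(Z_{S_q}(Y(x)),\,x_{e_{j(q)}}\bigr)\qquad(q=1\stb M).$$
The number of gates is at most $3r+35\cdot3r+32n\le35n$, and the depth is at most
$3+2\log_2(3r)\le1+2\log_2n$.

The arguments of the $u_q$ are taken from the $N=L+n$ coordinates of the vector
$(Z(Y(x)),x)\in I^N$. Suppose that $(h_j)$ and $(u_q)$ are regular, and that
$Z_1\stb Z_L$ has loss at most $1/8$. These are comeager conditions on three
disjoint groups of free gates, so they hold simultaneously on a comeager set.

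Let $\rho$ be given. Let $\sigma$ be its image under $x\mapsto(Z(Y(x)),x)$, and
let $\sigma_q$ be the projection of $\sigma$ to the arguments of $u_q$. The
function $W_q$ is the composition of the three maps
$$x\mapsto(Y(x),x_{e_{j(q)}}),\qquad(y,v)\mapsto(Z_{S_q}(y),v),\qquad u_q .$$
The second of these is injective on $G\times I^{e_{j(q)}}$ whenever $Z_{S_q}$ is
injective on $G$. Hence Lemma \ref{loss}(c) gives
$$\ell(W_q,\rho)\le\ell\bigl((Y,x_{e_{j(q)}}),\rho\bigr)+\ell(Z_{S_q},Y_*\rho)
+\ell(u_q,\sigma_q).$$
We average over $q$. The first term contributes at most $2/64$ by
Lemma \ref{main}, and the second at most $1/32$ by Lemma \ref{vote}. By
Lemma \ref{merge} the third contributes at most
$$\frac NM=\frac{3r}n+\frac1{32}<\frac2{32}.$$
The sum is at most $1/8$, as required.
\end{proof}

It remains to reduce the number of functions from $32n$ to $m$. Let
$W=(W_1\stb W_{32n})$ be as in Lemma \ref{rec}, and put $\La=W(I^n)$.

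For a comeager set of choices of the free gates, the projection of $\La$ to any
$n+1$ coordinates is a Lebesgue null set. Indeed, $W$ depends continuously on the
free gates in the uniform norm. As $\La$ is compact, the set of choices for which
a given projection has measure less than $1/i$ is open. It is also dense, because
it contains every choice of Lipschitz gates: a Lipschitz image of $I^n$ in
$\rr^{n+1}$ is null. We fix a choice for which all these projections are null and
$W_1\stb W_{32n}$ has loss at most $1/8$.

Take $\gamma>0$, depending only on $\ep$, such that $\gamma+1/(2+\ep)<1/2$. Since
$32n\le16m$, Lemma \ref{vote} gives sets $S_1\stb S_m\su[32n]$, of size at most
$\lceil100/\gamma\rceil$, such that the family $(W_{S_q})_{q\le m}$ has loss at most
$\gamma$. By Lemma \ref{generic} there is a tuple $(u_1\stb u_m)$ that is regular
for these sets, with $\La$ as above and $k=n$. Put $X'_q=u_q\circ W_{S_q}$. By
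Lemmas \ref{loss}(c) and \ref{merge}, the family $X'_1\stb X'_m$ has loss at most
$$\gamma+\frac nm<\frac12 .$$
By Lemma \ref{dual}, every $f\in C(I^n)$ equals $\sum_qg_q\circ X'_q$ with
$g_q\in C(I)$. Put $X_q=X'_q+2q$, and choose $g\in C(\rr)$ with $g(v+2q)=g_q(v)$ for
all $v\in I$ and $q\in[m]$. Then \eqref{e2} holds.

The functions $X_q$ are obtained from the coordinates through at most $35n+m$
gates, in depth $O(\log n)$. Each gate is a continuous function on a cube whose
dimension is bounded in terms of $\ep$ alone. By Kolmogorov's theorem \eqref{e1},
each gate is therefore computed from its arguments by a scheme whose size is
bounded in terms of $\ep$. Substituting these schemes for the gates completes the
proof. \hfill$\square$

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

\noindent{\it Proof of Theorem \ref{t2}.} Let $f\in C(\rr^n)$, and write
$\|x\|_1=\sum_p|x_p|$. The function
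$$\psi(v)=(1+|v|)\Bigl(1+\max_{\|x\|_1\le|v|}|f(x)|\Bigr)$$
is continuous and positive on $\rr$, and $f(x)/\psi(\|x\|_1)\to0$ as
$\|x\|_1\to\infty$. Let $\xi$ be a homeomorphism of $\rr$ onto $(0,1)$. Define $F$
on the open cube by
$$F(\xi(x_1)\stb\xi(x_n))=f(x)/\psi(\|x\|_1),$$
and let $F=0$ on the boundary. Then $F\in C(I^n)$. Apply Theorem \ref{t1} with
$\ep=1$, and add the terms of \eqref{e2} along a binary tree. This shows that
$a=F(\xi(x_1)\stb\xi(x_n))$ is computed in size $O(n)$ and depth $O(\log n)$.
The same is clearly true of $b=\psi(\|x\|_1)$. Finally,
$f=ab=\frac14(a+b)^2-\frac14(a-b)^2$ takes a bounded number of further steps.
\hfill$\square$

\bigskip
\noindent{\it Proof of Theorem \ref{t3}.} It is enough to show that every $p$
belongs to at least $n-1$ of the sets $S_q$. Suppose that some $p$ belongs to only
$k\le n-2$ of them. Write $x=(a,v)$, where $v=x_p$ and $a\in I^{n-1}$ consists of
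the other coordinates. The continuous map
$$a\mapsto\Bigl(\sum_{i\in S_q\setminus\{p\}}\phi_{q,i}(a_i)\Bigr)_{q\colon p\in S_q}$$
from $I^{n-1}$ to $\rr^k$ is not injective, by invariance of domain. Let $a\ne a'$
have the same image. In the difference $f(a,v)-f(a',v)$ the terms with $p\in S_q$
cancel, and the other terms do not involve $v$. So this difference does not depend
on $v$. On the other hand, it is a polynomial in $v$, in which the coefficient of
$v^{i+1}$ is $a_i-a'_i$ for every $i\in[n]\setminus\{p\}$. One of these coefficients
is nonzero, which is a contradiction. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, On functions of three variables, {\it Dokl. Akad. Nauk
SSSR} 114 (1957), 679--681.

\bibitem{CWW} Z. Cheng, L.-L. Wang and Z. Wang, Arbitrary-accuracy neural
approximation with optimal neuron count and optimal bit complexity,
arXiv:2609.35628.

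\bibitem{D} R. Doss, A superposition theorem for unbounded continuous functions,
{\it Trans. Amer. Math. Soc.} 233 (1977), 197--203.

\bibitem{FG} Z. Feng and P. Gartside, On Hilbert's 13th problem, arXiv:0909.4561.

\bibitem{G} R. G. Gallager, Low-density parity-check codes, {\it IRE Trans. Inform.
Theory} 8 (1962), 21--28.

\bibitem{Ka} J.-P. Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov,
{\it J. Approx. Theory} 13 (1975), 229--234.

\bibitem{Kal} O. Kallenberg, {\it Foundations of Modern Probability}, second
edition, Springer, 2002.

\bibitem{Ko} A. N. Kolmogorov, On the representation of continuous functions of many
variables by superposition of continuous functions of one variable and addition,
{\it Dokl. Akad. Nauk SSSR} 114 (1957), 953--956.

\bibitem{La} M. Laczkovich, A superposition theorem of Kolmogorov type for bounded
continuous functions, arXiv:2104.13696.

\bibitem{Lo} G. G. Lorentz, Metric entropy, widths, and superpositions of functions,
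{\it Amer. Math. Monthly} 69 (1962), 469--485.

\bibitem{MMY} A. Maiti, M. Michelle and H. Yang, Optimal neural network
approximation for high-dimensional continuous functions, arXiv:2409.02363.

\bibitem{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable
organisms from unreliable components, in: {\it Automata Studies}, Princeton
University Press, 1956, 43--98.

\bibitem{Pi} M. S. Pinsker, On the complexity of a concentrator, in: {\it 7th
International Teletraffic Congress}, Stockholm, 1973.

\bibitem{Pp} N. Pippenger, On networks of noisy gates, in: {\it 26th Annual Symposium
on Foundations of Computer Science}, 1985, 30--38.

\bibitem{SYZ} Z. Shen, H. Yang and S. Zhang, Deep network approximation: achieving
arbitrary accuracy with fixed number of neurons, {\it J. Mach. Learn. Res.} 23
(2022), no. 276, 1--60.

\bibitem{Spi} D. A. Spielman, Linear-time encodable and decodable error-correcting
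codes, {\it IEEE Trans. Inform. Theory} 42 (1996), 1723--1731.

\bibitem{Spr} D. A. Sprecher, On the structure of continuous functions of several
variables, {\it Trans. Amer. Math. Soc.} 115 (1965), 340--355.

\bibitem{St1} Y. Sternfeld, Uniformly separating families of functions, {\it Israel
J. Math.} 29 (1978), 61--91.

\bibitem{St2} Y. Sternfeld, Dimension, superposition of functions and separation of
points, in compact metric spaces, {\it Israel J. Math.} 50 (1985), 13--53.

\end{thebibliography}

\end{document}
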